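\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{propn}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xb}{\overline{X}}

\title{On prime-representing polynomials in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A polynomial is prime-representing if its positive values at natural number arguments are exactly the primes. Ten variables are known to suffice, and it has been open whether two do. We show that they do not, conditional on Vojta's height inequality. In fact, the positive values of a polynomial in two variables either include a non-constant polynomial sequence, or number $O(N^{11/12+\varepsilon})$ up to $N$.
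\end{abstract}

In 1976, Jones, Sato, Wada and Wiens \cite{jsww} wrote down a polynomial in 26 variables whose positive values, as the variables run through $\N = \{0, 1, 2, \ldots\}$, are exactly the primes. Matiyasevich \cite{mat} found one in 10 variables, and Sun \cite{sun} treats variables ranging over $\Z$. In the other direction, a congruence argument shows that one variable is not enough. Ribenboim \cite[Chapter 3]{rib} remarks, without proof, that two are not enough either, and the question was later raised on MathOverflow \cite{mo}. We settle it, assuming Vojta's conjecture.

The congruence argument breaks down in two variables, because the region where a polynomial is positive can be very thin. Such regions do define interesting sets: the positive values of $y(2 - (y^2 - xy - x^2)^2)$ on $\N^2$ are the Fibonacci numbers \cite{jones}. To control the lattice points in them, we use the following case of \cite[Conjecture 3.4.3]{vojta}. Here $h$ is a logarithmic height, and $m_\infty$ is the proximity function at the real place.

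\begin{conj}[Vojta]
Let $V$ be a smooth projective variety over $\Q$, let $D$ be a normal crossings divisor and $A$ a big divisor on $V$, and let $\varepsilon > 0$. For all $P \in V(\Q)$ outside a proper closed subset,
\[ m_\infty(D, P) + h_{K_V}(P) \leq \varepsilon h_A(P) + O(1). \]
\label{vojta}
\end{conj}

A proof of this inequality, in a stronger truncated form, has recently been announced; see the account in \cite[Section 3.1]{pn}. We have not checked that proof, so we keep the conjecture as a hypothesis.

\begin{theorem}
Assume Conjecture~\ref{vojta}. Let $f \in \Q[x, y]$ take integer values on $\Z^2$, and let $S$ be the set of its positive values on $\N^2$, or the set of its positive values on $\Z^2$. Then either $S \supset g(\N)$ for some non-constant $g \in \Z[z]$, or
\[ \#(S \cap [1, N]) = O_{f, \varepsilon}(N^{11/12 + \varepsilon}) \quad \text{for every } \varepsilon > 0. \]
\label{main}
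\end{theorem}

\begin{corollary}
Assume Conjecture~\ref{vojta}. Then a prime-representing polynomial has at least three variables, whether these range over $\N$ or over $\Z$. The same holds for the prime powers and for the squarefree numbers, even if finitely many errors are allowed.
\label{primes}
\end{corollary}

Most of the proof applies to any family of plane curves. Let $X \subset \A^3$ be an irreducible surface over $\Q$, with coordinates $(t, x, y)$, on which $t$ is not constant. The case to keep in mind is $t = f(x, y)$. A \emph{rising curve} from a point $P \in X \cap \Z^3$ is a morphism $\gamma : \A^1 \to X$ over $\Q$ with $\gamma(0) = P$, such that $t \circ \gamma$ is strictly increasing on $[0, \infty)$. Replacing $\gamma(z)$ by $\gamma(Mz)$ for a suitable positive integer $M$, we can always take its coefficients to be integers. We call $P$ \emph{sporadic} if there is no rising curve from it. Write $\sigma_X(N)$ for the number of integers in $[1, N]$ which are $t$-coordinates of sporadic points.

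\begin{theorem}
Assume Conjecture~\ref{vojta}. Then $\sigma_X(N) = O_{X, \varepsilon}(N^{11/12 + \varepsilon})$, except possibly when the generic fibre of $t$ is a geometrically irreducible curve of genus $0$ with at most two places at infinity.
\label{surfaces}
\end{theorem}

In Section 1, we show that when a certain divisor is big, the integer points with $t$ in a short interval lie on a curve of bounded degree. This is the only use of Vojta's conjecture. Section 2 studies that divisor and proves Theorem~\ref{surfaces}. Section 3 treats the excepted fibres when $X$ is the graph of a polynomial, and proves Theorem~\ref{main}. For general $X$, the excepted case includes families of Pell equations, which we cannot handle. We therefore do not decide whether the primes have a Diophantine definition with two unknowns, or a representing polynomial in three variables.

The closest earlier work is that of Rawson \cite{rawson}, on whether $f(\Z^2)$ can equal $\N$. We use the division into cases made there, according to the logarithmic Kodaira dimension of the complement of a fibre, and the same normal forms for polynomials with rational fibres. The general type case in \cite{rawson} needs $f$ to represent perfect powers, so it says nothing about the primes. Our argument instead combines the use of powers of a variety, as in Caporaso, Harris and Mazur \cite{chm}, with Vojta's conjecture on blow-ups, as in Silverman \cite{silverman}. Covering short ranges by auxiliary curves goes back to Bombieri and Pila \cite{bp}.

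\section{Sporadic Points Are Rare on $X$}
We first count sporadic points on a curve, using the following quantitative form of Hilbert's irreducibility theorem, due to Walkowiak \cite{walk}.

\begin{theorem}
Let $G \in \Z[T, W]$ be irreducible over $\Q$, of total degree at most $d$, with $\deg_W G \geq 2$ and with coefficients of absolute value at most $B$. The number of integers $t \in [1, H]$ for which $G(t, W)$ has a rational root is $O_{d, \varepsilon}(H^{1/2} (BH)^\varepsilon)$.
\label{hilbert}
\end{theorem}

\begin{lemma}
Let $\Gamma \subset X$ be a curve over $\Q$ of degree at most $d$, and let $I \subset [1, N]$ be an interval of length $H \geq 1$. The sporadic points on $\Gamma$ with $t \in I$ and $|x|, |y| \leq N^e$ have $O_{d, e, \varepsilon}(H^{1/2} N^\varepsilon)$ distinct $t$-coordinates. If the constant is allowed to depend on $\Gamma$, the condition on $x$ and $y$ can be omitted.
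\label{curves}
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is irreducible over $\Q$, and that there are more than $d^2$ such $t$-coordinates. For $w \in \{x, y\}$, let $G_w \in \Z[T, W]$ be the primitive irreducible polynomial vanishing on the image of $\Gamma$ under $(t, w)$. It involves $W$, and has degree at most $d$. By B\'ezout's theorem it is, up to scaling, the only polynomial of degree at most $\deg G_w$ vanishing at the images of our points. Cramer's rule then shows that its coefficients are $N^{O_{d,e}(1)}$. If $\Gamma$ is fixed, the coefficients are bounded without any condition on the points.

If $\deg_W G_w \geq 2$ for either choice of $w$, the result follows from Theorem~\ref{hilbert}, after translating $T$. Otherwise $G_w = q_w(T) W - p_w(T)$, with $p_w$ and $q_w$ coprime. Suppose some $q_w$ is not constant. Taking the resultant, the ideal $(p_w, q_w) \subset \Z[T]$ contains a non-zero integer $R$ of size $N^{O(1)}$. At an integer point, $q_w(t)$ divides $p_w(t)$, and hence divides $R$. The divisor bound leaves $O(N^\varepsilon)$ values of $t$.

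In the remaining case, $x$ and $y$ are polynomials in $t$ on $\Gamma$, so $t : \Gamma \to \A^1$ is an isomorphism. Its inverse, suitably translated, is a rising curve from any integer point of $\Gamma$, and there are no sporadic points on $\Gamma$.
\end{proof}

This already proves Theorem~\ref{surfaces} when the generic fibre of $t$ is geometrically reducible. In that case $\Q(X)$ contains an element $w$ which is algebraic of degree at least 2 over $\Q(t)$, say with irreducible equation $G(t, w) = 0$. Outside a fixed curve $w$ is regular, so each integer point there gives a rational root of $G(t, W)$. Theorem~\ref{hilbert} and Lemma~\ref{curves} give $\sigma_X(N) = O(N^{1/2 + \varepsilon})$.

We assume from now on that the generic fibre is geometrically irreducible. Choose a resolution $X' \to X$ and a smooth projective compactification $\Xb$ of $X'$, both over $\Q$, such that $D = \Xb \setminus X'$ has simple normal crossings and $t$ extends to a morphism $\Xb \to \PP^1$. Let $K$ be the canonical divisor of $\Xb$, and let $F$ be the polar divisor of $t$. Thus $F$ is a fibre, and it is supported on $D$.

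Suppose that $V$ and $D$ are as in Conjecture~\ref{vojta}, and that $V \setminus D \to \A^r$ is a proper morphism. The rational points mapping into $\Z^r$ are $D$-integral, so $h_D = m_\infty(D, \cdot) + O(1)$ on them. For these points, outside a proper closed subset, the conjecture reads
\begin{equation}
h_{K_V + D}(P) \leq \varepsilon h_A(P) + O(1).
\label{integral}
\end{equation}

We will apply this to $\Xb$, and to a compactification of $(X')^k$ which detects when the $t$-coordinates of $k$ points are close together. Let $t_1, \ldots, t_k$ be these coordinates, and put $a_i = t_i - t_1$. Choose a birational morphism $Y \to \Xb^k$ over $\Q$, which is an isomorphism over $(X')^k$, such that $Y$ is smooth and projective, $E = Y \setminus (X')^k$ has simple normal crossings, and $(1 : a_2 : \cdots : a_k)$ extends to a morphism $Y \to \PP^{k - 1}$. Let $M$ be the pullback of the hyperplane at infinity. A subscript $i$ on a divisor of $\Xb$ denotes its pullback to $Y$ from the $i$th factor.

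\begin{lemma}
The divisor
\[ K_Y + E - \sum_{i = 1}^k (K + D)_i - (k - 1)(F_1 - M) \]
is linearly equivalent to an effective divisor supported on $E$.
\label{blowup}
\end{lemma}
\begin{proof}
Logarithmic forms pull back to logarithmic forms, so $K_Y + E \sim \sum_i (K + D)_i + R$, with $R$ effective and supported on $E$. We show that $R \geq (k - 1)(F_1 - M)$, working over $\CC$. Let $v$ be the order of vanishing along a component of $E$. The multiplicities of this component in $F_1$ and $M$ are
\[ \phi = \max(0, -v(t_1)), \qquad \mu = \max(0, -v(a_2), \ldots, -v(a_k)). \]
There is nothing to prove unless $\phi > \mu$. In that case $v(t_i) = -\phi$ for every $i$, so a general point of the component maps to a tuple $(p_1, \ldots, p_k)$ of points of $F$.

Near $p_i$, the function $t$ is a unit divided by a non-trivial monomial in the local equations of $D$. Hence $dt/t$ is a logarithmic form with a non-zero residue, and it extends to a local basis $dt/t, \theta_i$ of $\Omega^1_{\Xb}(\log D)$. Locally, $R$ is the zero divisor of the following section of $K_Y + E$:
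\[ \bigwedge_{i = 1}^k \Big( \frac{dt_i}{t_i} \wedge \theta_i \Big) = \pm \Big( \prod_{i = 2}^k \frac{a_i}{t_i} \Big) \, \frac{dt_1}{t_1} \wedge \bigwedge_{i = 2}^k \frac{da_i}{a_i} \wedge \bigwedge_{i = 1}^k \theta_i. \]
Every 1-form on the right is logarithmic at a general point of the component. The multiplicity of $R$ is therefore at least $\sum_{i \geq 2} (v(a_i) - v(t_i)) \geq (k - 1)(\phi - \mu)$.
\end{proof}

\begin{propn}
Assume Conjecture~\ref{vojta}. If $K + D + sF$ is big for a rational number $0 < s < 1$, then $\sigma_X(N) = O(N^{(1 + s)/2 + \varepsilon})$ for every $\varepsilon > 0$.
\label{count}
\end{propn}
\begin{proof}
Let $A$ be ample on $\Xb$. Choose a rational $\delta > 0$ such that $K + D + sF - \delta A$ is $\Q$-linearly equivalent to an effective divisor. Let $Z_0 \subset X$ be a curve containing the image of this divisor and the locus where $X' \to X$ is not an isomorphism. For integer points $P \notin Z_0$ with $t(P) \geq 1$, we have
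\begin{equation}
h_{K + D}(P) \geq \delta h_A(P) - s \log t(P) - O(1).
\label{lower}
\end{equation}
Enlarge $Z_0$ so that \eqref{integral} holds outside it with $\varepsilon = \delta/2$. Then $h_A(P) \leq (2/\delta) \log t(P) + O(1)$. In particular, there is an $e$ such that $|x|, |y| \leq N^e$ at all these points with $t \leq N$, for every $N \geq 2$. By Lemma~\ref{curves}, the points of $Z_0$ contribute only $O(N^{1/2 + \varepsilon})$ to $\sigma_X(N)$.

Fix $0 < \eta < 1 - s$, and choose $k$ with $(k - 1)(1 - \eta) > ks$. Let $Z \subset Y$ be the exceptional set in \eqref{integral} for the pair $(Y, E)$, the big divisor $\sum_i A_i$ and $\varepsilon = \delta$. None of these depends on $N$.

Let $I \subset [N/2, N]$ be an interval of length $N^\eta$, and let $T$ be the set of integer points of $X \setminus Z_0$ with $t \in I$. At a tuple $(P_1, \ldots, P_k) \in T^k$, we have $h_{F_1} \geq \log N - O(1)$ and $h_M \leq \eta \log N + O(1)$. If the tuple is not in $Z$, Lemma~\ref{blowup} gives
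\[ \sum_i h_{K + D}(P_i) + (k - 1)(1 - \eta) \log N \leq \delta \sum_i h_A(P_i) + O(1). \]
Together with \eqref{lower}, this yields $(k - 1)(1 - \eta) \log N \leq ks \log N + O(1)$, which is false for large $N$. Hence $T^k \subset Z$ once $N$ is large.

Fix a polynomial $\Phi$ on $(\A^3)^k$ which vanishes on the image of $Z \cap (X')^k$, but not on all of $X^k$. Let $j \geq 1$ be least such that $\Phi$ vanishes on $T^j \times X(\CC)^{k - j}$. By minimality, we can substitute points of $T$ for the first $j - 1$ arguments, and points of $X(\CC)$ for the last $k - j$, to obtain a polynomial on $\A^3$ which vanishes on $T$ but not on $X$. Expanding its coefficients in a $\Q$-basis gives one over $\Q$ with the same properties. So $T$ lies on a curve over $\Q$ of degree at most $\deg \Phi \cdot \deg X$.

By Lemma~\ref{curves}, the sporadic points in $T$ have $O(N^{\eta/2 + \varepsilon})$ distinct $t$-coordinates. Covering $[N/2, N]$ by $O(N^{1 - \eta})$ such intervals, and summing over dyadic ranges, gives $\sigma_X(N) = O(N^{1 - \eta/2 + \varepsilon})$. It remains to take $\eta$ close to $1 - s$.
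\end{proof}

\section{Geometry of $X$ and the Complement of a Fibre}
In this section, we show that either Proposition~\ref{count} applies for every rational $s \in (5/6, 1)$, or $X$ is swept out by rising curves.

Suppose the generic fibre has genus $g$ and $r$ places at infinity. Outside the excepted case of Theorem~\ref{surfaces}, we have $(K + D) \cdot F = 2g - 2 + r > 0$, and we assume this throughout the section. Let $C \subset \Xb$ be a general fibre $t = c$, so that $D + C$ has simple normal crossings. Then
\[ L = K + D + C \sim K + D + F \]
is the logarithmic canonical divisor of $X' \setminus C$. We need Kawamata's addition theorem \cite{kawamata} for the logarithmic Kodaira dimension $\overline{\kappa}$.

\begin{theorem}
If $U \to B$ is a dominant morphism of complex varieties whose general fibre $U_b$ is an irreducible curve, then $\overline{\kappa}(U) \geq \overline{\kappa}(U_b) + \overline{\kappa}(B)$.
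\label{addition}
\end{theorem}

\begin{lemma}
If $L$ is not big, then the sporadic points of $X$ lie on a curve.
\label{notbig}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{addition} to $t - c : X' \setminus C \to \A^1 \setminus \{0\}$. The fibre has $\overline{\kappa} = 1$ and the base has $\overline{\kappa} = 0$, so $L$ has Iitaka dimension 1. For sufficiently divisible $n$, the moving part of $|nL|$ has self-intersection 0, since $L$ is not big, and so it has no base points. Its Stein factorisation is the Iitaka fibration of $L$, a morphism over $\Q$ from $\Xb$ to a curve. A general fibre $G$ of this morphism is smooth and connected, with $L \cdot G = 0$. By adjunction,
\[ 2g(G) - 2 + D \cdot G + F \cdot G = 0. \]
We have $D \cdot G \geq 1$, as the affine surface $X$ contains no complete curve. Also $F \cdot G \geq 1$, since otherwise $G$ would be a general fibre of $t$, whereas $L \cdot F > 0$. Hence $g(G) = 0$ and $D \cdot G = F \cdot G = 1$. As $F$ is supported on $D$, this says that $t : G \setminus D \to \A^1$ is an isomorphism. The fibre $G$ through a rational point is defined over $\Q$, so this gives a rising curve from every integer point outside finitely many curves.
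\end{proof}

For the other case, we use the minimal model program for divisorial log terminal (dlt) surface pairs \cite[Chapter 3]{km}, and the following form of adjunction \cite[Chapter 16]{flips}.

\begin{theorem}
Let $(V, G + \sum_i b_i B_i)$ be a projective $\Q$-factorial dlt surface pair over $\CC$, where $G$ is a prime divisor and the $B_i$ are effective integral divisors. Then $G$ is smooth, and there are integers $m_p \geq 1$ and $k_{i, p} \geq 0$, for finitely many points $p \in G$, such that
\[ (K_V + G) \cdot G = 2g(G) - 2 + \sum_p \Big( 1 - \frac{1}{m_p} \Big), \qquad B_i \cdot G = \sum_p \frac{k_{i, p}}{m_p}, \]
and $\sum_i b_i k_{i, p} \leq 1$ for every $p$.
\label{adjunction}
\end{theorem}

The next lemma is the usual computation of a threshold by adjunction to the boundary.

\begin{lemma}
If $L$ is big, then $K + D + sF$ is big for all $5/6 < s \leq 1$.
\label{gap}
\end{lemma}
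\begin{proof}
A big divisor plus a pseudo-effective one is big, so it is enough to show that $K + D + \frac{5}{6} C$ is pseudo-effective. Suppose it is not, and run the minimal model program for it over $\CC$. This gives a birational morphism $\Xb \to V$, where $(V, D' + \frac{5}{6} C')$ is a $\Q$-factorial dlt pair with a Mori fibre space structure. Here $D'$ and $C'$ are the pushforwards of $D$ and $C$. Put $L_s = K_V + D' + sC'$. The divisor $L_1$ is big, being the pushforward of $L$.

Suppose $V$ is fibred over a curve, with general fibre $G \simeq \PP^1$. Then $L_{5/6} \cdot G < 0 < L_1 \cdot G$. The second inequality gives $D' \cdot G + C' \cdot G \geq 3$, as these are integers. But then $L_{5/6} \cdot G \geq -2 + \frac{5}{2} > 0$, a contradiction.

So $V$ has Picard rank 1, and both $-L_{5/6}$ and $L_1$ are ample. The curves contracted by $\Xb \to V$ have a negative definite intersection matrix, while $D$ supports $F$ and $F^2 = 0$. Hence $D'$ has a component $G$, and again $L_{5/6} \cdot G < 0 < L_1 \cdot G$. Theorem~\ref{adjunction}, applied to $B_1 = D' - G$ and $B_2 = C'$, shows that $g(G) = 0$ and
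\[ L_s \cdot G = -2 + \sum_p \frac{m_p - 1 + k_{1, p} + s k_{2, p}}{m_p}, \]
where each $(k_{1, p}, k_{2, p})$ is $(0, 0)$, $(1, 0)$ or $(0, 1)$. Let $j$ be the number of points of the last kind. Lowering $s$ from 1 to $5/6$ lowers the sum by at most $j/6$, so
\[ 0 < L_1 \cdot G < j/6. \]
In particular $j \geq 1$. At $s = 1$, these $j$ terms equal 1, and every other non-zero term lies in $\{\frac{1}{2}, \frac{2}{3}, \frac{3}{4}, \ldots\} \cup \{1\}$. If $j = 1$, the other terms sum to more than 1, and so to at least $7/6$; thus $L_1 \cdot G \geq 1/6$. If $j = 2$, then $L_1 \cdot G \geq 1/2$. If $j \geq 3$, then $L_1 \cdot G \geq j - 2$. Each case contradicts $L_1 \cdot G < j/6$.
\end{proof}

If $L$ is not big, Lemmas~\ref{notbig} and \ref{curves} give $\sigma_X(N) = O(N^{1/2 + \varepsilon})$. If $L$ is big, Lemma~\ref{gap} lets us apply Proposition~\ref{count} with $s$ arbitrarily close to $5/6$. This proves Theorem~\ref{surfaces}.

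\section{Polynomials with Rational Fibres}
We now take $X$ to be the graph $t = f(x, y)$ of a non-constant polynomial as in Theorem~\ref{main}, and identify it with $\A^2$. The general fibre of $f$ is smooth, so in the excepted case of Theorem~\ref{surfaces} it is isomorphic over $\CC$ to $\A^1$ or to $\A^1 \setminus \{0\}$. The first possibility is covered by the theorem of Abhyankar and Moh \cite{am}, and the second by the classification given by Miyanishi and Sugie \cite{ms}.

\begin{theorem}
Let $k$ be a field of characteristic $0$. If $u \in k[x, y]$ and $k[x, y]/(u) \simeq k[z]$, then $k[x, y] = k[u, v]$ for some $v$.
\label{line}
\end{theorem}

\begin{theorem}
Suppose the general fibre of $f \in \CC[x, y]$ is isomorphic to $\A^1 \setminus \{0\}$. Then there are $u, v$ with $\CC[x, y] = \CC[u, v]$, constants $c_0$ and $\lambda \neq 0$, and coprime integers $a, b \geq 1$, such that $f = c_0 + \lambda u^a w^b$. Here either $w = v$, or $w = u^\ell v + p(u)$ with $\ell \geq 1$ and $p$ a polynomial satisfying $p(0) \neq 0$.
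\label{torus}
\end{theorem}

\begin{propn}
If the general fibre of $f$ is isomorphic over $\CC$ to $\A^1$ or to $\A^1 \setminus \{0\}$, then $f$ is bounded above on the sporadic points.
\label{rational}
\end{propn}
\begin{proof}
In the first case, take a general $c \in \Q$. The unique place at infinity of $f = c$ is rational, so this curve is isomorphic to $\A^1$ over $\Q$. By Theorem~\ref{line}, $\Q[x, y] = \Q[f, v]$ for some $v$. The equations $f = f(P) + z$, $v = v(P)$ then define a rising curve from any integer point $P$.

In the second case, write $f$ as in Theorem~\ref{torus}. The map $(u, w)$ identifies the locus $u \neq 0$ with $(\A^1 \setminus \{0\}) \times \A^1$. As $a$ and $b$ are coprime, it follows that $f = c_0$ is the only reducible fibre, and so $c_0 \in \Q$. The irreducible factors of $f - c_0$ over $\CC$ are $u$ and $w$. Let $u_1$ and $w_1$ be their scalar multiples with leading coefficient 1, for some fixed monomial order. These have algebraic coefficients, and every element of $\mathrm{Gal}(\overline{\Q}/\Q)$ either fixes both or interchanges them. Let $P$ be an integer point with $f(P) > c_0$, so that $u(P)$ and $w(P)$ are non-zero.

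\paragraph{Case 1:} Both $u_1$ and $w_1$ are defined over $\Q$. The function $w_1$ maps the curve $u_1 = u_1(P)$ isomorphically onto $\A^1$. The equations $u_1 = u_1(P)$, $w_1 = (1 + z) w_1(P)$ therefore define a morphism $\gamma$ over $\Q$ with $\gamma(0) = P$, and
\[ f(\gamma(z)) = c_0 + (1 + z)^b (f(P) - c_0). \]

\paragraph{Case 2:} The polynomials $u_1$ and $w_1$ are conjugate. Then $w = 0$ is an affine line, like $u = 0$. The curve $u^\ell v + p(u) = 0$ is isomorphic to $\A^1 \setminus \{0\}$, so we must have $w = v$, and $u_1, w_1$ are coordinates on $\A^2$. The equations $u_1 = (1 + z) u_1(P)$, $w_1 = (1 + z) w_1(P)$ define a morphism $\gamma$ with $\gamma(0) = P$. It is Galois invariant, so it is defined over $\Q$, and
\[ f(\gamma(z)) = c_0 + (1 + z)^{a + b} (f(P) - c_0). \]

In both cases $\gamma$ is a rising curve, so $f \leq c_0$ at every sporadic point.
\end{proof}

Theorem~\ref{surfaces} and Proposition~\ref{rational} together show that $\sigma_X(N) = O(N^{11/12 + \varepsilon})$ for the graph of every non-constant $f$. It remains to keep the rising curves inside $\N^2$.

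\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $S$ does not satisfy the stated bound. Then $f$ is not constant, and there are points $P$ of the domain, $\N^2$ or $\Z^2$, which are not sporadic and have $f(P)$ arbitrarily large. Let $\gamma$ be a rising curve, with integer coefficients, from such a point with $f(P) > 0$. If the domain is $\Z^2$, we take $g = f \circ \gamma$.

Now let the domain be $\N^2$. If $f(z, 0) \to +\infty$ as $z \to +\infty$, we take $g(z) = f(Mz + M, 0)$ for a sufficiently large and divisible $M$, and similarly if $f(0, z) \to +\infty$. Otherwise, $f$ is bounded above on the boundary of the real quadrant $x, y \geq 0$. Choose $P$ with $f(P)$ exceeding this bound. Since $f$ increases along $\gamma$, the path $\gamma([0, \infty))$ never meets the boundary, and so it stays in the quadrant. Hence $\gamma(\N) \subset \N^2$, and we again take $g = f \circ \gamma$.
\end{proof}

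Finally, let $g \in \Z[z]$ be non-constant. An irreducible factor of $g$ has a simple root modulo infinitely many primes. Choose two of these, $p$ and $q$. By Hensel's lemma and the Chinese remainder theorem, $p^2 q \mid g(n)$ for infinitely many $n \in \N$. So $g(\N)$ contains infinitely many numbers which are neither prime powers nor squarefree. On the other hand, the primes, the prime powers and the squarefree numbers each have $\gg N/\log N$ elements up to $N$. A set differing from one of these by finitely many elements therefore satisfies neither alternative of Theorem~\ref{main}, which proves Corollary~\ref{primes}.

\begin{thebibliography}{99}
\bibitem{mo} MathOverflow. Is there a two-variable prime-representing polynomial (in the sense of Jones--Sato--Wada--Wiens)?
\end{thebibliography}

\end{document}
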